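\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Gaussian concentration for MLMC with multiplicative noise]{Gaussian concentration at all deviations for the multilevel Monte Carlo method applied to SDEs with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct multilevel Monte Carlo estimators for stochastic differential equations with multiplicative noise which satisfy a Gaussian concentration inequality for every deviation, at the usual order of cost. The diffusion coefficient may be degenerate and unbounded. The usual level differences are sampled under an explicit change of measure, after which they are surely bounded at the scale of their root mean square estimates. This covers the Euler scheme with Lipschitz coefficients, including path-dependent payoffs, the Milstein scheme for commutative noise, and the Giles--Szpruch scheme for general noise. For the last two schemes, precision $\eps$ costs $O(\eps^{-2})$. We also prove that, without the change of measure, their range of Gaussian concentration is in general exactly of order $\eps\ln(1/\eps)$.
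\end{abstract}

\section{Introduction}

Let $W$ be a $q$-dimensional Brownian motion and let $X$ be the $\R^d$-valued solution of
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0,\qquad 0\le t\le T.
\end{equation}
The multilevel Monte Carlo (MLMC) method of Giles \cite{Gil} estimates $I(f)=\E f(X_T)$ by adding independent empirical means of differences between schemes with consecutive step sizes. Its mean square error is well understood, and a central limit theorem is available \cite{BK}. Neither gives an exponentially small bound on the probability of a large error in an actual run.

For single-level Monte Carlo with a bounded diffusion coefficient, such bounds are due to Frikha and Menozzi \cite{FM}. Jourdain and Kebaier \cite{JK} raised the question for MLMC and treated $\sigma=I_d$ as a first step. For smooth $b$, and $f$ Lipschitz with Lipschitz gradient, they showed that the estimator $\hat Q_\eps$ with precision $\eps$ and cost $O(\eps^{-2})$ satisfies, up to the value of the prefactor,
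\begin{equation}\label{goal}
\PP\big(|\hat Q_\eps(f)-I(f)|\ge\alpha\big)\le 2\exp\Big(-\frac{\alpha^2}{C\eps^2}\Big)
\end{equation}
for $\alpha\le c\eps^{2/3}$. With more samples on the fine levels they reach $\alpha\le c\ln(1/\eps)^{-\beta}$, $\beta>1$. They name two obstacles to multiplicative noise. The Malliavin derivatives are no longer bounded, and the cost $O(\eps^{-2})$ calls for the Milstein scheme or the antithetic scheme of Giles and Szpruch \cite{GS}.

This paper treats multiplicative noise, and the answer has two parts.

\emph{For the usual estimator, the result of \cite{JK} does not extend.} With the Milstein or antithetic scheme, \eqref{goal} holds for $\alpha\le\eps\ln(1/\eps)$. This range is sharp, even when the coefficients and the payoff are smooth and bounded. The reason is that the stochastic flow can amplify a discretization error by a log-normal factor.

\emph{After an explicit change of measure, \eqref{goal} holds for all $\alpha\ge0$.} At each time step we compute four candidate moves, which differ by the signs of the Brownian increments. We choose one with probability proportional to a function $V$ that measures the distance between the coupled schemes. The likelihood ratio then cancels the amplification path by path, and the weighted level differences are bounded. The estimator keeps its expectation and its order of cost, and it is still linear in $f$. The sampling rule uses no Lipschitz constant, no variance estimate and no confidence level, and it does not depend on $f$.

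Sampling along an approximation of the zero-variance measure is a classical idea; see Dupuis and Wang \cite{DW} and Blanchet and Glynn \cite{BG} for versions based on subsolutions and Lyapunov functions. Changes of measure have been used in MLMC to reduce variances \cite{KL}, to keep paths together over long times \cite{FG}, and to estimate rare events \cite{BST}. Here the paths are pushed apart, and the outcome is a sure bound rather than a moment bound. We know of no earlier result of this kind for the level differences of \eqref{sde}. One can also gain confidence by nonlinear post-processing, such as a median of independent runs for a prescribed confidence level, or the estimators of \cite{DLLO}. These give up linearity in $f$ and leave the tails of the samples unchanged.

In Section \ref{s2} we define the estimator and state the bound on its samples (Theorem \ref{bounded}). In Section \ref{s3} we deduce \eqref{goal}, a version for the largest error over a class of payoffs, and an error bound in terms of the empirical variance with the exact Gaussian constant. We also state there the result on the usual estimator (Theorem \ref{plain}). Section \ref{s4} contains the one-step estimates. Sections \ref{s5} and \ref{s6} prove Theorems \ref{bounded} and \ref{plain}.

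\subsection*{Notations}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $[g]$ the Lipschitz constant of $g$, and $\nabla g$ its Jacobian matrix. The columns of $\sigma$ are $\sigma_1,\dots,\sigma_q$.
\item We set $r=2q$ and write $\xi=(\xi^{(1)},\xi^{(2)})\in\R^q\times\R^q=\R^r$. The group $G$ consists of the four maps $\xi\mapsto(\pm\xi^{(1)},\pm\xi^{(2)})$, and $\av{\varphi}(\xi)=\frac14\sum_{g\in G}\varphi(g\xi)$.
\item $\gamma$ is the standard Gaussian measure on $(\R^r)^n$, and $\E_\gamma$ is the corresponding expectation.
\item Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $b,\sigma,x_0,T,d,q$.
\end{itemize}

\section{A multilevel estimator with bounded samples}\label{s2}

\subsection{Assumptions and schemes}

\subsection*{Assumption (R1)} The functions $b$ and $\sigma$ are Lipschitz continuous.

\subsection*{Assumption (R2)} The functions $b$, $\sigma$ and $H_{jk}:=\frac12(\nabla\sigma_k)\sigma_j$, $1\le j,k\le q$, are $C^2$ with bounded derivatives of orders one and two.

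\medskip
Affine coefficients satisfy (R2), and so do smooth bounded coefficients with bounded derivatives. Put $H(x)[u,v]=\sum_{j,k}H_{jk}(x)u^jv^k$. A step of size $h$ with Brownian increment $w$ is
\begin{equation}\label{step}
\Phi_h(x,w)=x+h\tilde b(x)+\sigma(x)w+H(x)[w,w].
\end{equation}
The Milstein scheme without L\'evy areas has $\tilde b=b-\sum_jH_{jj}$. For the Euler scheme, $\tilde b=b$ and $H$ is replaced by $0$. We consider four cases, each with a seminorm $\|f\|$ and a scale $s_\ell$.

\begin{center}
\begin{tabular}{cllll}
Case&Assumption&Scheme&$\|f\|$&$s_\ell$\\\hline
(E)&(R1)&Euler&$[f]$&$2^{-\ell/2}$\\
(P)&(R1)&Euler, path payoff&$[f]$&$\sqrt{\ell+1}\,2^{-\ell/2}$\\
(M)&(R2), $H_{jk}=H_{kj}$&Milstein&$[f]$&$2^{-\ell}$\\
(A)&(R2)&antithetic Milstein&$[f]+[\nabla f]$&$2^{-\ell}$
\end{tabular}
\end{center}

In case (P), $f$ is Lipschitz on $C([0,T],\R^d)$ for the supremum norm and $I(f)=\E f(X)$. Each scheme is then interpolated linearly on its own grid, and $f(x_0)$ is the value of $f$ at the constant path.

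Let $I_\ell(f)$ be the expected payoff of the scheme with $2^\ell$ steps. The schemes converge in $L^2$ to $X$: uniformly in time for the interpolated Euler scheme \cite[Section 3.3]{GHMR}, and uniformly on the grid for the Milstein scheme without L\'evy areas \cite[Section 4.1]{GS}. Hence $I_\ell(f)\to I(f)$.

At level $\ell\ge1$, let $n=2^{\ell-1}$ and $h=T/n$. For $\xi\in\R^r$ put $w_i=\sqrt{h/2}\,\xi^{(i)}$ and
\[
\Psi_h(x,w_1,w_2)=\Phi_{h/2}\big(\Phi_{h/2}(x,w_1),w_2\big).
\]
The fine, antithetic and coarse paths start from $x_0$ and move by
\[
x^f\mapsto\Psi_h(x^f,w_1,w_2),\qquad x^a\mapsto\Psi_h(x^a,w_2,w_1),\qquad x^c\mapsto\Phi_h(x^c,w_1+w_2).
\]
The path $x^a$ is present only in case (A). We collect the paths in a state $z$ and write the recursion as $z_k=F(z_{k-1},\xi_k)$, $1\le k\le n$. The level difference is
\[
Y_\ell(f)=f(x^f_n)-f(x^c_n),\qquad\text{or}\qquad Y_\ell(f)=\tfrac12\big(f(x_n^f)+f(x_n^a)\big)-f(x_n^c)\quad\text{in case (A)}.
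\]
In case (P), $f$ is applied to the interpolated paths. At level $0$ we take $n=1$ and $h=T$, keep only $x^c$, and set $Y_0(f)=f(x^c_1)-f(x_0)$. Thus $Y_\ell(f)$ is a function of $(\xi_1,\dots,\xi_n)$, and
\[
I_L(f)=f(x_0)+\sum_{\ell=0}^L\E_\gamma Y_\ell(f).
\]

\subsection{The change of measure}
Let $S=1+\sum|x^\bullet-x_0|^2$, where the sum runs over the paths present. At level $0$, set $V=\sqrt S$. At the other levels, define $V>0$ by
\begin{equation}\label{V}
V^2=\begin{cases}
|x^f-x^c|^2+hS&\text{in case (E)},\\
|x^f-x^c|^2+h^2S^2&\text{in case (M)},\\
|\tfrac12(x^f+x^a)-x^c|^2+|x^f-x^a|^4+h^2S^2&\text{in case (A)},\\
V_E^2+(V^\star-V_E)^2&\text{in case (P)}.
\end{cases}
\end{equation}
In the last line, $V_E$ is the function of case (E), and its running maximum $V^\star_k=\max_{j\le k}V_E(z_j)$ is added to the state.

\subsection*{Sampling rule} For $k=1,\dots,n$, using fresh randomness at each step:
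\begin{enumerate}
\item Draw $\zeta$ from $\mathcal N(0,I_r)$ with probability $\frac n{n+1}$, and from $\mathcal N(0,(1+\frac1r)I_r)$ otherwise.
\item Choose $g\in G$ with probability proportional to $V(F(z_{k-1},g\zeta))$. Set $\xi_k=g\zeta$ and $z_k=F(z_{k-1},\xi_k)$.
\end{enumerate}
For any $(\xi_1,\dots,\xi_n)$, define
\begin{equation}\label{Lambda}
\Lambda=\prod_{k=1}^n\frac{n+\omega(\xi_k)}{n+1}\cdot\frac{V(z_k)}{\av{V(F(z_{k-1},\cdot))}(\xi_k)},
\qquad \omega(\xi)=\Big(1+\frac1r\Big)^{-r/2}e^{\frac{|\xi|^2}{2(r+1)}}.
\end{equation}
Fix $\eta\in(0,1]$, for instance $\eta=1/2$. With probability $\eta$, draw $(\xi_1,\dots,\xi_n)$ by the sampling rule. Otherwise draw it from $\gamma$. This is a defensive mixture in the sense of Hesterberg \cite{Hes}. In both cases return
\[
Z_\ell(f)=\frac{Y_\ell(f)}{1-\eta+\eta\Lambda}.
\]
One sample takes four evaluations of $F$ per step, so it costs $O(2^\ell)$. The next theorem, proved in Section \ref{s5}, is the central result of the paper.

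\begin{theorem}\label{bounded}
In each of the four cases, the sampling rule has density $\Lambda$ with respect to $\gamma$. There is a constant $C_0$ such that, for every $\ell\ge0$, every $f$ with $\|f\|<\infty$ and every $(\xi_1,\dots,\xi_n)\in(\R^r)^n$,
\begin{equation}\label{pointwise}
|Y_\ell(f)|\le C_0\|f\|\,s_\ell\,\Lambda.
\end{equation}
Consequently,
\[
\E Z_\ell(f)=\E_\gamma Y_\ell(f),\qquad |Z_\ell(f)|\le\frac{C_0}\eta\|f\|\,s_\ell,\qquad (1-\eta)\,\E Z_\ell(f)^2\le\E_\gamma Y_\ell(f)^2.
\]
\end{theorem}

For $\eta<1$, the last inequality shows that the variance of a sample exceeds the usual one by at most $\frac\eta{1-\eta}\E_\gamma Y_\ell(f)^2$. We make no attempt to optimize $C_0$, which depends on the dimensions. Integrating \eqref{pointwise} and summing over $\ell>L$ gives the bias estimate
\begin{equation}\label{bias}
|I(f)-I_L(f)|\le C_1\|f\|\,s_L
\end{equation}
for a constant $C_1$.

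\subsection{Choice of the parameters}
Given independent copies $Z_{\ell,i}$ of the $Z_\ell$, define
\[
\hat Q(f)=f(x_0)+\sum_{\ell=0}^L\frac1{N_\ell}\sum_{i=1}^{N_\ell}Z_{\ell,i}(f),\qquad \bar v=\sum_{\ell=0}^L\frac{s_\ell^2}{N_\ell}.
\]
For $\eps\in(0,1/2)$, let $\hat Q_\eps$ be the estimator with the standard parameters
\begin{equation}\label{param}
L=\min\{\ell:s_\ell\le\eps\},\qquad N_\ell=\big\lceil\eps^{-2}\Sigma_L2^{-\ell/2}s_\ell\big\rceil,\qquad\Sigma_L=\sum_{j=0}^L2^{j/2}s_j.
\end{equation}
Then $\bar v\le\eps^2$ and $\sum_\ell2^\ell N_\ell\le\eps^{-2}\Sigma_L^2+2^{L+1}$. The cost is therefore
\begin{equation}\label{cost}
O\big(\eps^{-2}\ln^2\tfrac1\eps\big)\ \text{in (E)},\qquad O\big(\eps^{-2}\ln^3\tfrac1\eps\big)\ \text{in (P)},\qquad O(\eps^{-2})\ \text{in (M) and (A)}.
\end{equation}
These are the usual costs for a root mean square error $\eps$ with these schemes \cite{Gil,GHMR,GS}.

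\section{Concentration bounds}\label{s3}

We use four classical inequalities from \cite[Chapters 2 and 6]{BLM}. Let $\Sigma=\sum_i\zeta_i$ be a finite sum of independent random variables, and let $t\ge0$.
\begin{itemize}
\item (Hoeffding) If $|\zeta_i|\le a_i$, then $\E e^{\lambda(\Sigma-\E\Sigma)}\le e^{\lambda^2\sum a_i^2/2}$ for all $\lambda\in\R$.
\item (Bernstein) If $|\zeta_i|\le a$, then $\PP\big(|\Sigma-\E\Sigma|>\sqrt{2t\Var\Sigma}+\frac23at\big)\le2e^{-t}$.
\item (Lower tail) If $\zeta_i\ge0$, then $\PP\big(\Sigma<\E\Sigma-(2t\sum\E\zeta_i^2)^{1/2}\big)\le e^{-t}$.
\item (Bounded differences) If a function $\mathcal D$ of independent variables changes by at most $2a_i$ when the $i$-th variable changes, then $\PP(|\mathcal D-\E\mathcal D|\ge\alpha)\le2e^{-\alpha^2/(2\sum a_i^2)}$.
\end{itemize}

\subsection{Moment generating function and Gaussian tails}

\begin{theorem}\label{conc}
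In each of the four cases, for all $L$, all $(N_\ell)$, all $f$ with $\|f\|\le1$, all $\lambda\in\R$ and all $\alpha\ge0$,
\begin{gather*}
\E\exp\big(\lambda(\hat Q(f)-I_L(f))\big)\le\exp\Big(\frac{\lambda^2C_0^2\bar v}{2\eta^2}\Big),\\
\PP\big(|\hat Q(f)-I(f)|\ge\alpha+C_1s_L\big)\le2\exp\Big(-\frac{\eta^2\alpha^2}{2C_0^2\bar v}\Big).
\end{gather*}
If $\mathcal F$ is a countable class of payoffs with $\|f\|\le1$ and $\mathcal D=\sup_{f\in\mathcal F}|\hat Q(f)-I(f)|$, then the last bound also holds for $\PP(|\mathcal D-\E\mathcal D|\ge\alpha)$.
\end{theorem}

\begin{proof}
By Theorem \ref{bounded}, $\E\hat Q(f)=I_L(f)$, and each summand of level $\ell$ is bounded by $C_0s_\ell/(\eta N_\ell)$. Hoeffding's inequality gives the first bound. Chernoff's method and \eqref{bias} give the second. The sampling law does not depend on $f$. So changing one sample of level $\ell$ changes the bounded variable $\mathcal D$ by at most $2C_0s_\ell/(\eta N_\ell)$, and the bounded differences inequality applies.
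\end{proof}

\begin{corollary}\label{main}
In each of the four cases, the estimator $\hat Q_\eps$, whose cost is \eqref{cost}, satisfies \eqref{goal} for all $\eps\in(0,1/2)$, all $f$ with $\|f\|\le1$ and all $\alpha\ge0$, with $C=\max(8C_0^2/\eta^2,\,4C_1^2/\ln2)$.
\end{corollary}

\begin{proof}
If $\alpha\ge2C_1\eps$, apply Theorem \ref{conc} with $\alpha/2$. Otherwise the right-hand side of \eqref{goal} is at least $1$.
\end{proof}

\subsection{Error control by the empirical variance}
Constants of Gronwall type, such as $C_0$, are pessimistic. Because the samples are bounded, $C_0$ can be moved to lower order terms by the empirical Bernstein argument (compare \cite{MP}). Suppose that all $N_\ell$ are even, and set
\[
\hat v=\sum_{\ell=0}^L\frac1{N_\ell^2}\sum_{i=1}^{N_\ell/2}\big(Z_{\ell,2i}(f)-Z_{\ell,2i-1}(f)\big)^2,\qquad a=\frac{C_0}{\eta}\max_{\ell\le L}\frac{s_\ell}{N_\ell}.
\]

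\begin{theorem}\label{emp}
Let $\|f\|\le1$ and $t>0$. Then $\E\hat v=\Var\hat Q(f)$ and, with probability at least $1-3e^{-t}$,
\[
|\hat Q(f)-I(f)|\le\sqrt{2t\hat v}+5at+C_1s_L.
\]
In cases (M) and (A), take $L=\lceil\frac43\log_2\frac1\eps\rceil$ and $N_\ell=2\lceil\eps^{-2}2^{-3\ell/2}\rceil$. Then the cost is $O(\eps^{-2})$ and the right-hand side is at most $\sqrt{2t\hat v}+(5C_0t/\eta+C_1)\eps^{4/3}$.
\end{theorem}

\begin{proof}
Put $v=\Var\hat Q(f)$. The summands of $\hat v$ are independent and lie in $[0,4a^2]$, and their means add up to $v$. By the lower tail inequality, $v\le\hat v+a\sqrt{8tv}$ with probability at least $1-e^{-t}$. This implies $\sqrt v\le\sqrt{\hat v}+a\sqrt{8t}$, hence $\sqrt{2tv}\le\sqrt{2t\hat v}+4at$. Combine this with Bernstein's inequality and \eqref{bias}. For the stated parameters, $s_L\le\eps^{4/3}$ and $s_\ell/N_\ell\le\eps^22^{L/2}/2\le\eps^{4/3}$.
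\end{proof}

\subsection{The estimator without change of measure}
Let $\hat Q^0$ be the usual MLMC estimator, in which $Z_\ell$ is replaced by $Y_\ell$ sampled under $\gamma$. The following theorem is proved in Section \ref{s6}.

\begin{theorem}\label{plain}
Consider the cases (E), (M) and (A).
\begin{enumerate}
\item[(i)] There is a constant $C$ with the following property. Suppose that $\|f\|\le1$, $\kappa\ge2$, $s_L\le\eps$, $\bar v\le\eps^2$ and $\max_\ell s_\ell/N_\ell\le\eps/\kappa$. Then
\[
\PP\big(|\hat Q^0(f)-I(f)|\ge\alpha\big)\le2e^{-\alpha^2/(C\eps^2)}\qquad\text{for }0\le\alpha\le\eps\ln\kappa.
\]
\item[(ii)] There are an equation \eqref{sde} with $d=2$, $q=1$, $T=1$ and a payoff $f$, with $b,\sigma,f$ smooth and bounded together with all their derivatives, for which the following holds in all three cases. For some constants $C$ and $L_0$, all $L\ge L_0$ and all $(N_\ell)$,
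\[
\PP\big(|\hat Q^0(f)-I(f)|\ge\alpha\big)\ge e^{-C(1+\alpha N_L)L^2}\qquad\text{for }0<\alpha\le\tfrac1{1200}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
In cases (M) and (A), with the parameters \eqref{param} and $\eps\le1/8$, the estimator $\hat Q^0$ satisfies \eqref{goal} for $\|f\|\le1$ and $\alpha\le\eps\ln(1/\eps)$. For the example of Theorem \ref{plain}(ii), on the other hand,
\begin{equation}\label{fail}
\lim_{\eps\to0}\frac{\eps^2}{\alpha^2}\ln\PP\big(|\hat Q^0(f)-I(f)|\ge\alpha\big)=0
\end{equation}
whenever $\alpha=\alpha(\eps)\le\sqrt\eps$ and $\alpha/(\eps\ln(1/\eps))\to\infty$. Moreover, for every choice of parameters with $2^L\ge1/\eps$ and cost $O(\eps^{-2})$, \eqref{fail} holds whenever $\alpha\le1/1200$ and $\alpha/(\eps\ln^2(1/\eps))\to\infty$.
\end{corollary}

\begin{proof}
For \eqref{param} we have $s_\ell/N_\ell\le\eps^22^{L/2}\le\sqrt2\,\eps^{3/2}$. So (i) applies with $\kappa=(2\eps)^{-1/2}$, and $\ln\kappa\ge\frac13\ln(1/\eps)$. Since the probability is monotone in $\alpha$, multiplying $C$ by $9$ gives the stated range. Next, $N_L\le5\eps^{-1/2}$, so for $\alpha\le\sqrt\eps$ and small $\eps$ the lower bound in (ii) is at least $e^{-C\ln^2(1/\eps)}$. In the last situation, $N_L=O(1/\eps)$ and $L=O(\ln(1/\eps))$, and we apply (ii) again.
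\end{proof}

Thus neither of the two ranges obtained in \cite{JK} survives multiplicative noise. For the Euler scheme with the parameters \eqref{param}, the same arguments give a Gaussian range of order at least $\eps\ln\ln(1/\eps)$ and, in general, at most $\eps\ln(1/\eps)$. We do not determine its exact order.

\section{One-step error expansion and Lyapunov functions}\label{s4}

In this section $h\in(0,T]$. The letter $\rho$ stands for a function $K(1+|\xi|)^p$, where $K$ and $p$ may change from line to line but do not depend on $h$ or on the state.

For a function $\Delta(z,\xi)$ and a weight $a(z)\ge0$, we write $\Delta\prec a$ if
\[
|\Delta|\le\sqrt h\,\rho\,a\qquad\text{and}\qquad|\av\Delta|\le h\,\rho\,a.
\]
This relation is additive, and it is preserved when $\xi^{(1)}$ and $\xi^{(2)}$ are swapped. It holds in each of the following two situations:
\begin{itemize}
\item $|\Delta|\le h\rho a$;
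\item $|\Delta|\le\sqrt h\rho a$, and $\Delta$ is odd in $\xi^{(1)}$ or odd in $\xi^{(2)}$.
\end{itemize}
For a function $u$ of the state, write $u'=u(F(z,\xi))$. We call $u$ \emph{$a$-stable} if $|u|\le Ca$ and $u'-u\prec a$. If $u_i$ is $a_i$-stable for $i=1,2$, then the (scalar) product $u_1u_2$ is $a_1a_2$-stable. Indeed, with $\Delta_i=u_i'-u_i$,
\[
u_1'u_2'-u_1u_2=u_1\Delta_2+\Delta_1u_2+\Delta_1\Delta_2,\qquad|\Delta_1\Delta_2|\le h\rho a_1a_2.
\]

For $x\in\R^d$, set $S_x=1+|x-x_0|^2$ and
\begin{gather*}
\Gamma(x)=\Phi_h(x,w_1+w_2)-x,\qquad R(x)=\Psi_h(x,w_1,w_2)-\Phi_h(x,w_1+w_2),\\
\mathcal A(x)=H(x)[w_1,w_2]-H(x)[w_2,w_1].
\end{gather*}

\begin{lemma}\label{local}
For the Euler scheme under (R1), and for the Milstein scheme under (R2),
\begin{equation}\label{l1}
\Gamma(x)\prec\sqrt{S_x},\qquad\Gamma(x)-\Gamma(y)\prec|x-y|,\qquad R(x)\prec\sqrt{hS_x}.
\end{equation}
For the Milstein scheme under (R2), we also have
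\begin{gather}
\tfrac12\big(\Gamma(x)+\Gamma(y)\big)-\Gamma\big(\tfrac{x+y}2\big)\prec|x-y|^2,\label{l2}\\
\mathcal A(x)-\mathcal A(y)\prec\sqrt h\,|x-y|,\qquad R(x)-\mathcal A(x)\prec hS_x.\label{l3}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
\Gamma(x)=\sigma(x)w_1+\sigma(x)w_2+h\tilde b(x)+H(x)[w_1+w_2,w_1+w_2].
\]
The first two terms are odd and carry a factor $\sqrt h$. The last two carry a factor $h$. The coefficients $g\in\{\tilde b,\sigma,H\}$ are Lipschitz, and under (R2) they satisfy $|\frac12(g(x)+g(y))-g(\frac{x+y}2)|\le C|x-y|^2$. This proves the three statements about $\Gamma$. The difference $\mathcal A(x)-\mathcal A(y)$ is odd in $w_1$ and bounded by $h\rho|x-y|$, which proves the first part of \eqref{l3}.

The point $\hat x=\Phi_{h/2}(x,w_1)$ does not depend on $w_2$, and
\[
|\hat x-x|\le\rho\sqrt{hS_x},\qquad|\hat x-x-\sigma(x)w_1|\le h\rho\sqrt{S_x}.
\]
Expanding \eqref{step} gives
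\begin{align*}
R(x)={}&\tfrac h2\big(\tilde b(\hat x)-\tilde b(x)\big)+\big(H(\hat x)-H(x)\big)[w_2,w_2]\\
&+\big(\sigma(\hat x)-\sigma(x)\big)w_2-H(x)[w_1,w_2]-H(x)[w_2,w_1].
\end{align*}
The first line is bounded by $h^{3/2}\rho\sqrt{S_x}$. The second is odd in $w_2$ and bounded by $h\rho\sqrt{S_x}$. Hence $R(x)\prec\sqrt{hS_x}$.

Under (R2), Taylor's formula gives $g(\hat x)-g(x)=\nabla g(x)\sigma(x)w_1+e_g$, where $e_g$ does not depend on $w_2$ and $|e_g|\le h\rho S_x$. By the definition of $H$, $(\nabla\sigma(x)\sigma(x)w_1)w_2=2H(x)[w_1,w_2]$. Therefore
\[
R(x)-\mathcal A(x)=\Big\{\tfrac h2\nabla\tilde b\,\sigma w_1+(\nabla H\,\sigma w_1)[w_2,w_2]\Big\}+e_\sigma w_2+\Big\{\tfrac h2e_{\tilde b}+e_H[w_2,w_2]\Big\}.
\]
The first bracket is odd in $w_1$ and the middle term is odd in $w_2$. Both are bounded by $h^{3/2}\rho S_x$. The last bracket is bounded by $h^2\rho S_x$. This proves the second part of \eqref{l3}.
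\end{proof}

\begin{prop}\label{lyap}
In cases (E), (M) and (A), the function $V^2$ is $V^2$-stable. In all four cases there are constants $K$ and $p$, independent of the level, such that for all $z$ and $\xi$,
\begin{equation}\label{drift}
\av{V(F(z,\cdot))^2}(\xi)\le V(z)^2\Big(1+\frac{K(1+|\xi|)^p}n\Big).
\end{equation}
\end{prop}

\begin{proof}
Since $h=T/n$, the stability of $V^2$ implies \eqref{drift}. By \eqref{l1}, each $x^\bullet-x_0$ is $\sqrt S$-stable, so $S$ is $S$-stable. This settles level $0$. It also shows that the term $hS$ or $h^2S^2$ in \eqref{V} is $V^2$-stable.

$\bullet$ \textbf{Cases (E) and (M).} Let $U=x^f-x^c$. Then $U'-U=\Gamma(x^f)-\Gamma(x^c)+R(x^f)$. In case (E), \eqref{l1} gives $U'-U\prec|U|+\sqrt{hS}$. In case (M) we have $\mathcal A=0$, so \eqref{l1} and \eqref{l3} give $U'-U\prec|U|+hS$. In both cases $U$ is $V$-stable, so $|U|^2$ is $V^2$-stable.

$\bullet$ \textbf{Case (A).} Let $D=x^f-x^a$, $\bar x=\frac12(x^f+x^a)$ and $U=\bar x-x^c$. Each of $|U|$, $|D|^2$ and $hS$ is at most $V$. Let $\sharp$ denote the swap of $w_1$ and $w_2$, so that $\Gamma^\sharp=\Gamma$ and $\mathcal A^\sharp=-\mathcal A$. By \eqref{l1},
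\[
D'-D=\Gamma(x^f)-\Gamma(x^a)+R(x^f)-R^\sharp(x^a)\prec|D|+\sqrt{hS}\le2\sqrt V.
\]
So $D$ is $\sqrt V$-stable and $|D|^4$ is $V^2$-stable. Next,
\begin{align*}
U'-U={}&\Big\{\tfrac12\big(\Gamma(x^f)+\Gamma(x^a)\big)-\Gamma(\bar x)\Big\}+\big\{\Gamma(\bar x)-\Gamma(x^c)\big\}+\tfrac12\big\{\mathcal A(x^f)-\mathcal A(x^a)\big\}\\
&+\tfrac12\big\{(R-\mathcal A)(x^f)+(R-\mathcal A)^\sharp(x^a)\big\}.
\end{align*}
Lemma \ref{local} gives $U'-U\prec|D|^2+|U|+\sqrt h|D|+hS\le4V$. Hence $|U|^2$ is $V^2$-stable.

$\bullet$ \textbf{Case (P).} We use the function behind the pathwise proof of Doob's inequality (see \cite{ABPST}). Let $\Delta=V_E'-V_E$. By case (E),
\[
|\Delta|\le\frac{|V_E'^2-V_E^2|}{V_E}\le\sqrt h\rho V_E,\qquad\Delta=\frac{V_E'^2-V_E^2}{2V_E}-\frac{\Delta^2}{2V_E}\prec V_E.
\]
After one step, $V^\star-V_E$ becomes $(V^\star-V_E-\Delta)_+$. Therefore
\[
V'^2\le V^2+(V_E'^2-V_E^2)-2(V^\star-V_E)\Delta+\Delta^2.
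\]
Each of the last three terms is $\prec V^2$. Averaging over $G$ gives \eqref{drift}.
\end{proof}

\section{Proof of Theorem \ref{bounded}}\label{s5}

$\bullet$ \textbf{The density.} The variable $\zeta$ of the sampling rule has density $(n+\omega)/(n+1)$ with respect to $\mathcal N(0,I_r)$, and its law is invariant under $G$. Fix the current state $z$ and write $\psi=V(F(z,\cdot))$. The function $\av\psi$ is also invariant under $G$. Hence, for bounded measurable $\varphi$, the next increment $\xi$ satisfies
\[
\E\varphi(\xi)=\E\sum_{g\in G}\frac{\psi(g\zeta)}{4\av\psi(\zeta)}\varphi(g\zeta)=\E\Big[\frac{\psi(\zeta)}{\av\psi(\zeta)}\varphi(\zeta)\Big].
\]
Multiplying these conditional densities gives \eqref{Lambda}.

$\bullet$ \textbf{The telescoping product.} With $K,p$ from \eqref{drift}, the constant $K'=\sup_\xi\big(K(1+|\xi|)^p-\omega(\xi)\big)_+$ is finite. By the Cauchy--Schwarz inequality and \eqref{drift},
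\[
\av{V(F(z,\cdot))}(\xi)\le V(z)\Big(1+\frac{K'}n\Big)^{1/2}\Big(1+\frac{\omega(\xi)}n\Big)^{1/2}.
\]
Writing $V(z_n)/V(z_0)=\prod_kV(z_k)/V(z_{k-1})$ and dividing by \eqref{Lambda}, we obtain
\begin{equation}\label{tele}
\begin{split}
\frac{V(z_n)}{V(z_0)\Lambda}&=\prod_{k=1}^n\frac{1+1/n}{1+\omega(\xi_k)/n}\cdot\frac{\av{V(F(z_{k-1},\cdot))}(\xi_k)}{V(z_{k-1})}\\
&\le e^{1+K'/2}\prod_{k=1}^n\Big(1+\frac{\omega(\xi_k)}n\Big)^{-1/2}.
\end{split}
\end{equation}

$\bullet$ \textbf{Terminal payoffs.} At level $0$, and at all levels in cases (E), (M) and (A),
\begin{equation}\label{YV}
|Y_\ell(f)|\le\|f\|V(z_n),\qquad V(z_0)\le Cs_\ell.
\end{equation}
In case (A) this follows from $|Y_\ell(f)|\le[f]|U|+\frac18[\nabla f]|D|^2$. In the other cases it is immediate. Together, \eqref{tele} and \eqref{YV} prove \eqref{pointwise}.

$\bullet$ \textbf{Path payoffs.} Let $\ell\ge1$ in case (P), and let $\xi_*$ be an increment of largest norm. The difference of the two interpolated paths is affine between points of the fine grid. At the $k$-th coarse point it is at most $V_E(z_k)$. At the following midpoint it is at most $|x^f_k-x^c_k|+C\sqrt{hS(z_k)}(1+|\xi_{k+1}|)$. Since $V^\star\le\sqrt2V$, we get
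\[
|Y_\ell(f)|\le C\|f\|(1+|\xi_*|)V(z_n).
\]
Distinguishing whether $|\xi|^2$ exceeds $4(r+1)\ln(2n)$ or not, we see that
\[
\sup_\xi\,(1+|\xi|)\big(1+\omega(\xi)/n\big)^{-1/2}\le C\sqrt{\ln(2n)}.
\]
Keep only the factor corresponding to $\xi_*$ in the last product of \eqref{tele}. As $V(z_0)=\sqrt h$, this gives $|Y_\ell(f)|\le C\|f\|\sqrt{h\ln(2n)}\,\Lambda$, which is \eqref{pointwise}.

$\bullet$ \textbf{Conclusion.} The mixture has density $1-\eta+\eta\Lambda>0$ with respect to $\gamma$, so $\E Z_\ell(f)=\E_\gamma Y_\ell(f)$. This density is at least $\eta\Lambda$, which gives the sure bound. It is also at least $1-\eta$, which gives the bound on the second moment. \qed

\section{Proof of Theorem \ref{plain}}\label{s6}

In this section all increments are Gaussian.

\subsection{The upper bound}
We need the following lemma, proved in the appendix.

\begin{lemma}\label{lognormal}
In cases (E), (M) and (A), for all $\ell\ge0$, $t\ge1$ and $\|f\|\le1$,
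\[
\PP(|Y_\ell(f)|>ts_\ell)\le Ce^{-c\ln^2t}.
\]
\end{lemma}

In particular, $\E Y_\ell^2\le Cs_\ell^2$ and $\E Y_\ell^4\le Cs_\ell^4$. After changing the constants, the bound of the lemma may also be written $Ct^{-2}e^{-c\ln^2t}$.

Put $a_\ell=s_\ell/N_\ell\le\eps/\kappa$ and $\theta=\eps/\sqrt\kappa$, so that $\sum_\ell N_\ell a_\ell^2\le\eps^2$. Replace by $0$ each summand $Y_{\ell,i}/N_\ell$ whose absolute value exceeds $\theta$. Since $\theta/a_\ell\ge\sqrt\kappa$, the probability that some summand is changed is at most
\[
C\sum_\ell N_\ell\frac{a_\ell^2}{\theta^2}e^{-\frac c4\ln^2\kappa}\le C\kappa e^{-\frac c4\ln^2\kappa}\le C'e^{-c'\ln^2\kappa}.
\]
The expectation of the sum changes by at most $C\theta^{-3}\sum_\ell N_\ell a_\ell^4\le C\eps$. The truncated sum has variance at most $C\eps^2$. For $0\le x\le\ln\kappa$ we have $\theta x\le\eps$. Bernstein's inequality with $t=x^2$, together with \eqref{bias}, therefore gives
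\[
\PP\big(|\hat Q^0(f)-I(f)|>C(1+x)\eps\big)\le Ce^{-cx^2},\qquad0\le x\le\ln\kappa.
\]
Since probabilities are at most $1$, this implies (i) after enlarging the constant.

\subsection{The lower bound}
Let $\chi$ be smooth with compact support, with $\chi(u)=u$ on $[-2,2]$. Consider
\[
dy_t=dt,\qquad dx_t=\chi(y_t)\,dt+\chi\big(x_t-\tfrac12\chi(y_t)^2\big)\,dW_t,\qquad(y_0,x_0)=(0,\tfrac14),
\]
on $[0,1]$, with $f(y,x)=\chi(x-\frac12)$. Assumption (R2) holds, and the noise is commutative because $q=1$.

Take a scheme with step $\tau$, grid points $t_k=k\tau$ and increments $w_k$, and put $u_k=x_k-t_k^2/2$. As long as $|u_k|\le2$,
\[
u_{k+1}=m_{k+1}u_k-\tfrac12\tau^2,\qquad m_k=1+w_k+\tfrac\vartheta2(w_k^2-\tau),
\]
where $\vartheta=0$ for the Euler scheme and $\vartheta=1$ for the Milstein scheme. This linear recursion has the solution
\begin{equation}\label{lin}
u_k=\frac14\prod_{j\le k}m_j-\frac{\tau^2}2\sum_{i=1}^k\prod_{i<j\le k}m_j.
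\end{equation}

$\bullet$ \textbf{A rare event.} Let $h=2^{1-L}$. For large $L$, define $\mu>0$ by $(e^{\mu/2}-1)/\mu=1/(8h)$, so that $\mu=O(L)$. Let $\phi(t)=-\mu\min(t,1-t)$. Then
\[
\int_0^1\dot\phi^2\,dt=\mu^2,\qquad\int_0^1e^{-\phi}\,dt=\frac1{4h}.
\]
Let $\mathcal B$ be the set of continuous paths $B$ with $B_0=0$ such that:
\begin{itemize}
\item $\sup_{t\le1}|B_t|\le1$;
\item $|B_t-B_s|\le h^{0.45}$ whenever $|t-s|\le h$;
\item $\max_k\big|\sum_{j\le k}\big((B_{j\tau}-B_{(j-1)\tau})^2-\tau\big)\big|\le h^{1/3}$ for $\tau\in\{h,h/2\}$.
\end{itemize}
For Brownian motion, the last two conditions hold with probability tending to $1$ as $h\to0$, by L\'evy's modulus of continuity and Doob's inequality. So $\PP(W\in\mathcal B)\ge c$ for large $L$. The set $\mathcal B$ is symmetric, so the Cameron--Martin formula gives
\begin{equation}\label{rare}
\PP(W-\phi\in\mathcal B)=e^{-\mu^2/2}\,\E\Big[\mathbf 1_{\mathcal B}(W)\cosh\Big(\int_0^1\dot\phi\,dW\Big)\Big]\ge e^{-CL^2}.
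\end{equation}

$\bullet$ \textbf{The schemes on this event.} Suppose that $W-\phi\in\mathcal B$. All $o(1)$ terms below are uniform on this event as $L\to\infty$. On any interval of length $h$, the path $W$ oscillates by at most $2h^{0.45}$. Moreover,
\[
\ln m_j=w_j-\tfrac\tau2-\tfrac{1-\vartheta}2(w_j^2-\tau)+O\big(|w_j|^3+\tau|w_j|+\tau^2\big).
\]
The remainders add up to $O(h^{0.35})$. For the fine and coarse schemes, the partial sums of $w_j^2-\tau$ are $O(h^{1/3}+\mu h^{0.45})$. Setting $\mathcal E(s,t)=e^{W_t-W_s-(t-s)/2}$, we obtain
\[
\prod_{i<j\le k}m_j=(1+o(1))\,\mathcal E(t_i,t_k).
\]
This also holds for the antithetic scheme, because there $\vartheta=1$ and swapping the increments changes their partial sums by $O(h^{0.45})$. Hence \eqref{lin} becomes
\[
u_k=(1+o(1))\tfrac14\mathcal E(0,t_k)-(1+o(1))\frac\tau2\int_0^{t_k}\mathcal E(s,t_k)\,ds.
\]
Since $\phi\le0$ and $\phi(0)=\phi(1)=0$,
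\[
\mathcal E(0,t)\le e,\qquad\mathcal E(s,t)\le e^2e^{-\phi(s)},\qquad\mathcal E(s,1)\ge e^{-5/2}e^{-\phi(s)}.
\]
It follows that $|u_k|\le(1+o(1))\max(e/4,e^2/8)<2$. By induction on $k$, \eqref{lin} describes the actual schemes up to time $1$, where the payoff equals the final value of $u$. Comparing $\tau=h/2$ with $\tau=h$ gives, in all three cases and for large $L$,
\[
Y_L(f)=\frac h4\int_0^1\mathcal E(s,1)\,ds+o(1)\ge\frac{e^{-5/2}}{16}+o(1)\ge\frac1{300}.
\]
By \eqref{rare}, $\PP(Y_L(f)\ge1/300)\ge e^{-CL^2}$.

$\bullet$ \textbf{Conclusion.} Let $k=\lceil1200\,\alpha N_L\rceil\le N_L$, and let $\bar Y$ be the mean of the first $k$ samples of level $L$. Then $\PP(\bar Y\ge1/300)\ge e^{-CkL^2}$. By \eqref{pointwise}, $\E|\bar Y|\le Cs_L$, so $\PP(\bar Y\le1/600)\ge1/2$ for large $L$. Write
\[
\hat Q^0(f)-I(f)=\frac k{N_L}\Big(\bar Y-\frac1{400}\Big)+\Xi,
\]
where $\Xi$ is independent of $\bar Y$. If $\PP(\Xi\ge0)\ge1/2$, consider the event $\{\Xi\ge0,\ \bar Y\ge1/300\}$. Otherwise consider $\{\Xi<0,\ \bar Y\le1/600\}$. On the chosen event, the absolute error is at least $k/(1200N_L)\ge\alpha$. Its probability is at least $\frac12\min(e^{-CkL^2},\frac12)$. This proves (ii). \qed

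\appendix
\section{Proof of the technical lemma}

\begin{proof}[Proof of Lemma \ref{lognormal}]
We may assume that $u=\ln t$ is large. By Proposition \ref{lyap}, there are $K,p\ge1$ such that $\delta_k=V(z_k)^2/V(z_{k-1})^2-1$ satisfies
\[
|\delta_k|\le\rho_k/\sqrt n,\qquad|\av{\delta_k}|\le\rho_k/n,\qquad\text{where }\rho_k=K(1+|\xi_k|)^p
\]
and the average acts on $\xi_k$. Put $\nu=1/(2p+1)$.

$\bullet$ \textbf{Fine levels: $n^\nu\ge u^2$.} Let $K_1=1+\E\rho_1^2$ and $\Omega_n=\{\sum_k\rho_k^2\le K_1n\}$. Truncating at $|\xi_k|\le n^{\nu/2}$ and using Hoeffding's inequality, we find
\[
\PP(\Omega_n^c)\le Cne^{-n^\nu/4}+e^{-cn^{1-2p\nu}}\le Ce^{-cu^2}.
\]
Represent $\xi_k$ as $g_k\tilde\xi_k$, where the $\tilde\xi_k$ are standard Gaussian, the $g_k$ are uniform on $G$, and all are independent. Condition on $(\tilde\xi_k)_k$, which determines the $\rho_k$. The variables $\delta_k-\av{\delta_k}$ are then martingale differences bounded by $2\rho_k/\sqrt n$. On $\Omega_n$,
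\[
2\ln\frac{V(z_n)}{V(z_0)}\le\sum_k\delta_k\le K_1+\sum_k(\delta_k-\av{\delta_k}).
\]
By the Azuma--Hoeffding inequality, the last sum exceeds $u$ with conditional probability at most $e^{-u^2/(8K_1)}$. With \eqref{YV}, this proves the lemma in this case.

$\bullet$ \textbf{Coarse levels: $n^\nu<u^2$.} Here $ts_\ell\ge t/(2n)\ge\sqrt t$ for large $t$, and $|Y_\ell(f)|\le\sum|x^\bullet_n-x_0|$. It suffices to show that the terminal value $x$ of either scheme, with any number of steps, satisfies
\begin{equation}\label{mom}
\E S_x^m\le e^{Cm^2}\qquad\text{for all }m\ge1.
\end{equation}
Indeed, Markov's inequality with $m$ a small multiple of $u$ then concludes the proof.

Let $\hat x=\Phi_\tau(x,w)$ with $w\sim\mathcal N(0,\tau I_q)$ and $\tau\le T$. For $|w|\le1$ we have $S_{\hat x}/S_x\le1+\beta\cdot w+C(\tau+|w|^2)$, where $\beta=2\sigma(x)^\top(x-x_0)/S_x$ is bounded. For all $w$ we have $S_{\hat x}/S_x\le C(1+|w|)^4$. Hence
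\[
\ln(S_{\hat x}/S_x)\le\beta\cdot w+C\tau+C\min(|w|^2,|w|).
\]
Fix a small constant $c_0>0$. If $m\tau\le c_0$, bound the minimum by $|w|^2$. The Cauchy--Schwarz inequality and the Gaussian integrals then give $\E(S_{\hat x}/S_x)^m\le e^{Cm^2\tau}$. If $m\tau>c_0$, bound the minimum by $|w|$. This gives $\E(S_{\hat x}/S_x)^m\le2^qe^{Cm^2\tau}\le e^{C'm^2\tau}$. Iterating over the $T/\tau$ steps proves \eqref{mom}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABPST} B. Acciaio, M. Beiglb\"ock, F. Penkner, W. Schachermayer and J. Temme, A trajectorial interpretation of Doob's martingale inequalities, \emph{Ann. Appl. Probab.} 23 (2013), 1494--1505.
\bibitem{BK} M. Ben Alaya and A. Kebaier, Central limit theorem for the multilevel Monte Carlo Euler method, \emph{Ann. Appl. Probab.} 25 (2015), 211--234.
\bibitem{BST} N. Ben Rached, S. M. Subbiah Pillai and R. Tempone, Multilevel importance sampling with Brownian-bridge preintegration for SDE rare-event probabilities, arXiv:2612.04046.
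\bibitem{BG} J. Blanchet and P. Glynn, Efficient rare-event simulation for the maximum of heavy-tailed random walks, \emph{Ann. Appl. Probab.} 18 (2008), 1351--1378.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{DLLO} L. Devroye, M. Lerasle, G. Lugosi and R. I. Oliveira, Sub-Gaussian mean estimators, \emph{Ann. Statist.} 44 (2016), 2695--2725.
\bibitem{DW} P. Dupuis and H. Wang, Subsolutions of an Isaacs equation and efficient schemes for importance sampling, \emph{Math. Oper. Res.} 32 (2007), 723--757.
\bibitem{FG} W. Fang and M. B. Giles, Multilevel Monte Carlo method for ergodic SDEs without contractivity, \emph{J. Math. Anal. Appl.} 476 (2019), 149--176.
\bibitem{FM} N. Frikha and S. Menozzi, Concentration bounds for stochastic approximations, \emph{Electron. Commun. Probab.} 17 (2012).
\bibitem{Gil} M. B. Giles, Multilevel Monte Carlo path simulation, \emph{Oper. Res.} 56 (2008), 607--617.
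\bibitem{GHMR} M. B. Giles, M. Hefter, L. Mayer and K. Ritter, Random bit multilevel algorithms for stochastic differential equations, arXiv:1808.10623.
\bibitem{GS} M. B. Giles and L. Szpruch, Antithetic multilevel Monte Carlo estimation for multi-dimensional SDEs without L\'evy area simulation, \emph{Ann. Appl. Probab.} 24 (2014), 1585--1620.
\bibitem{Hes} T. Hesterberg, Weighted average importance sampling and defensive mixture distributions, \emph{Technometrics} 37 (1995), 185--194.
\bibitem{JK} B. Jourdain and A. Kebaier, Non-asymptotic error bounds for the multilevel Monte Carlo Euler method applied to SDEs with constant diffusion coefficient, \emph{Electron. J. Probab.} 24 (2019); arXiv:1708.07064.
\bibitem{KL} A. Kebaier and J. Lelong, Coupling importance sampling and multilevel Monte Carlo using sample average approximation, arXiv:1510.03590.
\bibitem{MP} A. Maurer and M. Pontil, Empirical Bernstein bounds and sample variance penalization, \emph{Proceedings of COLT}, 2009.
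\end{thebibliography}

\end{document}
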